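# One quintisecant detects Pelatt's cycle in the space of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelatt constructed a $(3d-8)$-cycle of knots in $\mathbb R^d$, $d$ even, by resolving curves with a triple point. We give an elementary proof that it is not null-homologous. Lines meeting a knot in five points, in the order $3,1,4,2,5$, define a cohomology class, and the cycle carries exactly one such line. The proof covers every even $d\ge4$ and every choice of the isotopies in the construction. We also correct a statement about orientability.

## 1. Introduction

Let $S^1=\mathbb R/\mathbb Z$ and $\mathcal K=\mathrm{Emb}(S^1,\mathbb R^d)$. Let $\hat{\mathcal K}\subset\mathcal K$ consist of the *based* knots, those with prescribed $\gamma(0)$ and $\gamma'(0)$.

Extending work of Longoni [L], Pelatt [P] built a closed $(3d-8)$-manifold $M_\beta$ and a map $f:M_\beta\to\mathcal K$, depending on four isotopies of singular knots. The main theorem [P, Theorem 2.13] says that the fundamental class has nonzero image

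- in $\hat{\mathcal K}$, for even $d>4$ and any based isotopies;
- in $\mathcal K$, for $d=4$ and specially chosen isotopies.

A later version of that paper is [PS]. All my references to the text are to [P].

**Previous work.** The only argument I know for this theorem is Pelatt's. It takes Longoni's graph cocycle and turns it into a closed form by the configuration space integrals of Cattaneo, Cotta-Ramusino and Longoni [CCL]. This relies on compactified configuration spaces and vanishing theorems for their faces. The form is then evaluated by decomposing two configuration spaces and applying Stokes' theorem to several auxiliary cobordisms.

Other cocycles of this degree are known for long knots. Vassiliev [V] derived a three-term formula modulo 2 from his spectral sequence. Sakai [S] gave an integral formula for odd $d$, and Mortier [M] a Gauss diagram formula for $d=3$.

**Theorem.** *Let $d\ge4$ be even. There is a class $c\in H^{3d-8}(\mathcal K;\mathbb Z)$ with the following properties, for every choice of the four isotopies.*

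**(a)** *$\langle c,f_*[M_\beta]\rangle=1$ in $\mathbb Z/2$. In particular $f_*[M_\beta]\neq0$.*

**(b)** *$f_*[M_\beta]$ is the reduction modulo 2 of an explicit integral class. The value of $c$ on that class is odd, so the class has infinite order.*

*If the isotopies are based, both statements also hold in $\hat{\mathcal K}$.*

**Coefficients.** In [P] the manifold $M_\beta$ is said to be orientable. Section 5 shows that for even $d$ it is not. Its fundamental class therefore has to be taken modulo 2, and (a) is Pelatt's theorem, with the restriction for $d=4$ removed. Part (b) recovers the intended conclusion in characteristic zero. The proof of (a) does not depend on this correction: it finds a single transverse point, which would count $\pm1$ under any orientation.

**What is new.** The class $c$ is defined by one collinearity condition, which has no solutions on the boundary of its domain. So there are no correction terms, no cancellations between faces, and no signs to check. The proof of (a) occupies Sections 3 and 4. It uses the Thom class of a submanifold, Sard's theorem and the implicit function theorem, and no result about spaces of knots.

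The use of collinearities, and of a base point on the convex hull, comes from the quadrisecant formula of Budney, Conant, Scannell and Sinha [BCSS]; see also [F]. Localizing a pairing by shrinking the resolutions is as in [CCL, S].

## 2. The cycle

This section recalls the construction in [P]. I make explicit the relative sizes of the resolutions, and the way they are continued along an isotopy.

### The main pieces

Fix $0<t_1<\dots<t_5<1$ and two based immersions with exactly these multiple points:

| | triple point | double point |
|---|---|---|
| $K_1$ | $t_1,t_3,t_4$ | $t_2,t_5$ |
| $K_2$ | $t_2,t_3,t_5$ | $t_1,t_4$ |

Let $K$ be either curve. Near its multiple points it consists of straight *strands*, parametrized as $K(t_j+x)=K(t_j)+xw_j$ with $|w_j|=1$. The directions at each multiple point are linearly independent, and $w_3$ is perpendicular to the other two directions at the triple point.

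Let $b_j:S^1\to[0,1]$ be a bump function supported in strand $j$, with $b_j(t_j)=1$. For small vectors
$$y_3\perp w_3,\qquad y_4\perp w_1,w_4,\qquad y_5\perp w_2,w_5,$$
put
$$K^y=K+b_3y_3+b_4y_4+b_5y_5 .$$
Choose positive *sizes* $a,\delta,\varepsilon$, with $a$ and $\delta/a$ small and $2\varepsilon<\delta$. For $K=K_i$ define
$$M_i=\{y:\ |y_3|=a,\ \ |y_4|=|y_5|=\varepsilon,\ \ \operatorname{dist}(y_3,\mathbb Rw_j)\ge\delta\},$$
where $j$ runs over the other two strands at the triple point. On $M_i$ set $f(y)=K_i^y$.

These curves are embedded. Strands 1 and 4 meet only if $y_4=0$, and strands 2 and 5 only if $y_5=0$. Suppose strand 3 met strand $j$ at time $t_3+x$. The $w_3$-component would give $|x|\le\varepsilon$, so $b_3\ge\frac12$ there. The component perpendicular to $w_3$ and $w_j$ would then give $\delta/2\le\varepsilon$, which is false.

Each $M_i$ has four boundary components. They are given by
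$$y_3=\pm a'w_j+v,\qquad v\perp w_3,w_j,\quad |v|=\delta,\quad a'=\sqrt{a^2-\delta^2}. \tag{1}$$
The curve $K\pm a'b_3w_j$ has exactly three double points, all transverse. Number their six times in increasing order. For both $K_1$ and $K_2$, the four resulting pairings are
$$14|25|36,\qquad 15|26|34,\qquad 15|24|36,\qquad 14|26|35 .$$

### The tubes

For each pairing, choose an *isotopy* between the two corresponding curves. This is a piecewise smooth path of immersions whose only multiple points are three transverse double points, with times in $(0,1)$ and with that pairing.

Prolong each isotopy by straight segments to a path $k_\theta$, $0\le\theta\le1$, from $K_1$ to $K_2$. Thus $k_\theta=K_1\pm\theta b_3w_j$ for $\theta\le a'$, and similarly near $\theta=1$.

Let $k$ have transverse double points $k(\tau_l)=k(\tau_l')$, with $\tau_l<\tau_l'$ for $l=1,2,3$. Its *resolutions* are the curves
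$$k+g_1n_1+g_2n_2+g_3n_3,\qquad |n_l|=1,\quad n_l\perp k'(\tau_l),k'(\tau'_l).$$
They are parametrized by a product $T(k)$ of three $(d-3)$-spheres. The *profiles* $g_l$ are smooth functions, vanishing near $0$, such that
$$g_l(\tau_l')-g_l(\tau_l)>\sum_{m\ne l}|g_m(\tau_l')-g_m(\tau_l)|. \tag{2}$$
For example, $g_l$ may be a bump on either strand, with the appropriate sign.

We require the profiles to be small, in the sense that $k^\lambda=k+\lambda\sum g_ln_l$ is embedded for $0<\lambda\le1$. Scaling them down achieves this, uniformly in compact families. Indeed, (2) implies that $(t,t',\lambda)\mapsto k^\lambda(t')-k^\lambda(t)$ has injective differential at $(\tau_l,\tau_l',0)$, so this zero is isolated.

The boundary component (1) is such a family, with profiles $\pm\delta b_3$, $\varepsilon b_4$, $\varepsilon b_5$. They are small by the embedding argument above, applied with $\lambda\delta$ and $\lambda\varepsilon$. Condition (2) is convex, so the profiles extend along each isotopy, uniquely up to homotopy.

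The families $T(k_\theta)$, $a'\le\theta\le1-a'$, form four *tubes*. Gluing them to $M_1\sqcup M_2$ gives $f:M_\beta\to\mathcal K$. The image lies in $\hat{\mathcal K}$ if the isotopies are based.

Keep the four prolonged paths fixed. Decreasing the sizes and the profiles then changes $f$ by a homotopy, during which the tubes lengthen along the straight segments.

## 3. The quintisecant class

Let $\mathcal E\subset\mathcal K$ consist of the knots for which $\gamma(0)$ is an extreme point of the convex hull of $\gamma$.

For $s<t<s+1$, let $u(s,t)$ be the unit vector from $\gamma(s)$ to $\gamma(t)$. It extends to $s\le t\le s+1$, continuously in $(\gamma,s,t)$, by
$$u(s,s)=-u(s,s+1)=\gamma'(s)/|\gamma'(s)|.$$
Consider the compact convex 5-dimensional polytope
$$C=\{s:\ 0\le s_1\le s_2\le s_3\le s_4\le1,\quad s_4\le s_5\le s_1+1\}.$$
Note that $s_5$ may pass the base point. Define $G:\mathcal E\times C\to(S^{d-1})^4$ by
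$$G(\gamma,s)=\big(-u(s_1,s_3),\ u(s_1,s_4),\ -u(s_2,s_4),\ u(s_2,s_5)\big).$$
Let $\Delta\subset(S^{d-1})^4$ be the diagonal, which has codimension $3d-3$. Call $(\gamma,s)$ a *solution* if $G(\gamma,s)\in\Delta$. The points $z_j=\gamma(s_j)$ of a solution lie on a line, weakly in the order
$$z_3,\ z_1,\ z_4,\ z_2,\ z_5. \tag{3}$$
For $s$ in the interior of $C$ the converse also holds.

**Lemma 1.** *There is no solution with $s\in\partial C$.*

*Proof.* If $s_1=s_2$, $s_3=s_4$ or $s_4=s_5$, then two entries of $G$ are opposite. So a solution has
$$s_1<s_2\le s_3<s_4<s_5\le s_1+1,$$
and in particular $z_1\ne z_4$. By (3), also $z_2\ne z_3$ and $z_5\ne z_1$. Hence $s_2<s_3$ and $s_5<s_1+1$, and the five points are distinct. Now $z_1$ and $z_4$ lie strictly between $z_3$ and $z_5$, so neither is extreme. Thus $s_1\neq0$ and $s_4\ne1$. ∎

By the lemma, $G$ pulls the Thom class of $\Delta$ back to a class
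$$c_0\in H^{3d-3}(\mathcal E\times C,\ \mathcal E\times\partial C;\ \mathbb Z)\cong H^{3d-8}(\mathcal E;\mathbb Z).$$
On a closed $(3d-8)$-manifold of knots whose solutions are transverse, $c_0$ counts the solutions. The count is modulo 2, or with signs if the manifold is oriented.

An inversion makes the base point extreme. Identify $\mathbb R^d$ with $\mathbb C^{d/2}$ and set
$$N=i\gamma'(0)/|\gamma'(0)|,\qquad q=\gamma(0)+rN,\qquad J_r\gamma=r\,\frac{\gamma-q}{|\gamma-q|^2}.$$
Let $\gamma$ be any immersion for which $\gamma(0)$ is not a multiple point. There are locally uniform constants $A,B>0$ such that, for $|t|\le\frac12$,
$$|\gamma(t)-\gamma(0)|^2\ge At^2,\qquad \langle\gamma(t)-\gamma(0),N\rangle\le Bt^2 .$$
So $|\gamma-q|\ge r$ whenever $0<r\le A/(2B)$. Then $J_r\gamma$ lies in the closed unit ball, with its base point on the boundary.

Choose such an $r=r(\gamma)$ continuously, using a partition of unity. This gives a map $J:\mathcal K\to\mathcal E$. The radii for which $|\gamma-q|\ge r$ form an interval, so all choices are homotopic. Define
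$$c=J^*c_0 .$$

## 4. The count

### General position

Let $\Gamma$ be the compact set of all curves $k_\theta$ on the four prolonged paths. Fix one radius $r$ that works on a neighbourhood of $\Gamma$, and shrink the cycle into that neighbourhood.

Let $P:\mathbb R^d\to\mathbb R^d$ range over the polynomial maps of degree at most 15. These realize arbitrary 3-jets at any four points. Put
$$\tilde\gamma=(\mathrm{id}+P)\circ J_r\gamma .$$
For small $P$, the map $\mathrm{id}+P$ takes the unit ball diffeomorphically onto a strictly convex body. So on our cycle, $\gamma\mapsto\tilde\gamma$ takes values in $\mathcal E$ and is homotopic to $J$. It remains to count solutions on the knots $\tilde\gamma$ with $\gamma\in f(M_\beta)$.

For a line $L$, let $\pi_L:\mathbb R^d\to\mathbb R^{d-1}$ be an affine map with zero set $L$. The *weight* of $L$ on a curve $\gamma$ is the number of zeros of $\pi_L\circ\gamma$ on $S^1$, counted with multiplicity.

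**Lemma 2.** *For almost every small $P$:*

1. *No line has weight $\ge5$ on any $\tilde k_\theta$ with $0<\theta<1$.*
2. *The only line of weight $\ge5$ on $\tilde K_i$ joins its two multiple points, and its weight is exactly 5.*
3. *At neither multiple point does the direction of this line lie in the span of the tangent vectors.*

*Proof.* Break the weight into *incidences*. Each point of the curve on $L$ is one incidence, weighted by the number of branches through it. Each successive order of tangency of a branch with $L$ is a further incidence, of weight 1.

Prescribe $m\le4$ incidences, of which $e$ are multiple points. This imposes $m(d-1)$ equations. They are independent as equations in $P$: the jets of $P$ are arbitrary, and the branches at a multiple point are coordinate axes in a suitable chart.

The unknowns are the line ($2d-2$ parameters), at most $m-e$ times, and, in case 1, the parameter $\theta$. By Sard's theorem, for almost every $P$ the incidences cannot occur if
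$$m(d-2)+e>2d-1\ \text{ in case 1},\qquad m(d-2)+e>2d-2\ \text{ in case 2}.$$

Since $d\ge4$, this excludes four incidences. Three incidences of total weight $\ge5$ have $e\ge2$ in case 1 and $e\ge1$ in case 2, so they are excluded too. With fewer incidences, weight 5 requires a triple point and a double point. This proves 1 and 2.

Each span in 3 has dimension at most $3<d$, and the 1-jets of $P$ at the two points are arbitrary. So 3 fails only on a proper algebraic set of $P$. ∎

Fix such a $P$. We use the lemma in the following form.

> $(*)$ Suppose that knots $\gamma_n$ converge to $k\in\Gamma$ and that each $\tilde\gamma_n$ has five collinear points. Then $k$ is $K_1$ or $K_2$, and the five times, taken in increasing order in $[0,1)$, converge to $t_1,\dots,t_5$.

To see this, take any subsequence along which the lines $L_n$ and the times converge. Rolle's theorem, applied to each coordinate of $\pi_{L_n}\circ\tilde\gamma_n$, shows that $m$ merging times produce a zero of multiplicity at least $m$. The limit line therefore has weight at least 5, and parts 1 and 2 of Lemma 2 give $(*)$.

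### No solution on $M_2$

Let $a$ be small. By $(*)$, a solution on $M_1$ or $M_2$ has one time near each $t_j$. So $s$ is near $(t_1,t_2,t_3,t_4,t_5)$ or near $(t_2,t_3,t_4,t_5,t_1+1)$. By (3), the line meets the strands in the order
$$3\,1\,4\,2\,5\qquad\text{or}\qquad4\,2\,5\,3\,1,$$
respectively. The three strands at the triple point must come first or last.

For $K_2$ these strands are $\{2,3,5\}$, and neither order is possible. For $K_1$ they are $\{1,3,4\}$, and only the first order is possible.

### One solution on $M_1$

**Lemma 3.** *If $a$ and $\delta/a$ are small enough, $M_1$ carries exactly one solution. It lies in the interior of $M_1$ and is transverse.*

*Proof.* All the curves $K_1^y$ agree near time $0$. So $\tilde K_1^y=\Psi\circ K_1^y$ for one diffeomorphism $\Psi$ defined near the image of $K_1$. Put $z_j=\Psi(K_1^y(t_j+x_j))$.

By $(*)$ we need only consider $(x,y)$ near $0$. There $z_1\neq z_2$, and the five points are collinear exactly when
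$$z_3-z_1=p_3(z_2-z_1),\quad z_4-z_1=p_4(z_2-z_1),\quad z_5-z_2=p_5(z_2-z_1) \tag{4}$$
for some small $p=(p_3,p_4,p_5)\in\mathbb R^3$. They are in the order (3) exactly when
$$p_3<0,\qquad p_4>0,\qquad p_5>0. \tag{5}$$

Up to the isomorphisms $d\Psi$, the differential at $0$ of the left sides of (4) is
$$(x,y)\mapsto(y_3+x_3w_3-x_1w_1,\ \ y_4+x_4w_4-x_1w_1,\ \ y_5+x_5w_5-x_2w_2).$$
This is an isomorphism onto $(\mathbb R^d)^3$. By the implicit function theorem, (4) determines $(x,y)$ as a smooth function of $p$.

If $p_4=0$, strands 1 and 4 meet, which forces $y_4=0$ and $x_1=0$. If also $p_3=0$, strand 3 passes through the original triple point, which forces $y_3=0$. Likewise $p_5=0$ forces $y_5=0$. Hence there are smooth vector functions $Y,Y_3,Y_4,Y_5$ of $p$ with
$$y_3=p_3Y_3+p_4Y,\qquad y_4=p_4Y_4,\qquad y_5=p_5Y_5 .$$

Differentiate (4) with respect to $p_j$ at $0$. This shows that $Y_j(0)$ equals $d\Psi^{-1}(z_2-z_1)$ modulo the span of the tangent vectors at $K_1(t_j)$. By part 3 of Lemma 2, $Y_j(0)$ lies outside that span. In particular it is nonzero.

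Write $p=(a\xi_3,\varepsilon\xi_4,\varepsilon\xi_5)$. The equations $|y_3|=a$ and $|y_4|=|y_5|=\varepsilon$ become
$$|\xi_3Y_3+\tfrac{\varepsilon}{a}\xi_4Y|^2=|\xi_4Y_4|^2=|\xi_5Y_5|^2=1 .$$
They force $\xi$ to be bounded. As $a$ and $\varepsilon/a$ tend to $0$, they converge in $C^1$ on bounded sets to
$$\xi_j^2\,|Y_j(0)|^2=1,\qquad j=3,4,5 .$$
So there is exactly one root in each open octant, there are no others, and each is nondegenerate. Exactly one root satisfies (5).

At that root, $y_3/a$ is close to $-Y_3(0)/|Y_3(0)|$, which lies on neither $\mathbb Rw_1$ nor $\mathbb Rw_4$. So $y$ is in the interior of $M_1$ when $\delta/a$ is small.

Nondegeneracy says that the map $(z_1,\dots,z_5)$ on $M_1\times C$ is transverse to the submanifold of collinear configurations. The four directions in $G$ define a submersion on the space of five distinct points, and near our configuration this submanifold is the preimage of $\Delta$. So the solution is transverse. ∎

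### No solution on the tubes

Fix $a$ small enough for the two preceding steps. Now let $\delta$, $\varepsilon$ and the profiles tend to zero. The knots in the tubes accumulate only on curves $k_\theta$ with $a\le\theta\le1-a$. By $(*)$, they eventually carry no solution.

The whole cycle therefore carries exactly one solution, and it is transverse. This proves (a) in $\mathcal K$. If the cycle lies in $\hat{\mathcal K}$, restrict $c$ to that subspace. ∎

## 5. Orientations and the integral class

This section proves (b) and the correction announced in the introduction. Put $\eta=(-1)^d$.

For independent vectors $v_1,\dots,v_m$, let $S(v_1,\dots,v_m)$ be the unit sphere in their orthogonal complement. Orient it by calling a tangent frame $F$ at $n$ positive when $(v_1,\dots,v_m,n,F)$ is positive in $\mathbb R^d$. Orient
$$T(k)=\prod_l S\big(k'(\tau_l),k'(\tau_l')\big)$$
by ordering the factors so that $\tau_1<\tau_2<\tau_3$. This orientation varies continuously along an isotopy.

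We need a third piece $M_0$. Define it like $M_1$, starting from a based curve $K_0$ with triple point $t_1,t_3,t_5$ and double point $t_2,t_4$. Here $y_5\perp w_1,w_5$ and $y_4\perp w_2,w_4$.

Up to scale, each $M_i$ lies in a product
$$S(w_3)\times S(w_1,\cdot)\times S(w_2,\cdot).$$
Give it the opposite of the product orientation, so that its boundary is oriented as the boundary of the removed caps. The cap at $\sigma w_j$, where $\sigma=\pm1$, has boundary $\sigma S(w_3,w_j)$ in the variable $v/\delta$ of (1). Three rules compare this with the orientation of $T(k)$.

- If $j<3$, the new factor of $T(k)$ is $S(w_j,w_3)$, with $n=v/\delta$. The sign is $-\sigma$.
- If $j>3$, the new factor is $S(w_3,w_j)$, with $n=-v/\delta$ by (2). The antipodal map of $S^{d-3}$ has degree $\eta$, so the sign is $\sigma\eta$.
- For the caps $+w_1$ and $-w_2$, the new factor moves to second place, which contributes a further $(-1)^{d-3}=-\eta$. For the other caps it is first or third, and there is no further sign.

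The boundary components therefore have the following signs.

| pairing | $M_1$ | $M_2$ | $M_0$ |
|---|---|---|---|
| 14, 25, 36 | $1$ at $-w_1$ | $\eta$ at $+w_5$ | |
| 15, 26, 34 | $-\eta$ at $-w_4$ | $-1$ at $+w_2$ | |
| 15, 24, 36 | $\eta$ at $+w_1$ | $-\eta$ at $-w_2$ | $\eta$ at $+w_5$ |
| 14, 26, 35 | $\eta$ at $+w_4$ | $-\eta$ at $-w_5$ | $1$ at $-w_1$ |
| 16, 24, 35 | | | $\eta$ at $+w_1$; $-\eta$ at $-w_5$ |

The pieces $M_1$ and $M_2$ are connected. So $M_\beta$ is orientable exactly when their columns are proportional. The four ratios are $\eta,\eta,-1,-1$. Hence **$M_\beta$ is orientable if and only if $d$ is odd.**

*Proof of (b).* Here $\eta=1$. Orient the four tubes so that they cancel $\partial M_1$, and form the integral chain
$$Z=M_1-M_2+\text{tubes}.$$
It reduces modulo 2 to the fundamental cycle of $M_\beta$. By the table, $\partial Z=2(T+T')$, where $T$ and $T'$ are the boundary components of $M_2$ in the third and fourth rows, each oriented as $T(k)$.

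Any two curves with three transverse double points and the same pairing are isotopic, through based curves if both are based. To see this, reparametrize so that their six times agree, and take a generic path among the maps with these three coincidences. Every further degeneracy has codimension at least $d-2\ge2$, so the path avoids it.

We can therefore attach three tubes to $M_0$. One joins its two components in the last row, and the other two lead to $T$ and $T'$. By the table, the result is a chain $W$ with $\partial W=T+T'$.

Thus $Z-2W$ is an integral cycle whose class reduces to $f_*[M_\beta]$. It lies in $\hat{\mathcal K}$ if the isotopies are based. By (a), the value of $c$ on it is odd. ∎

**Remark.** Sections 3 and 4 used the parity of $d$ only to choose the normal vector $N$. On $\hat{\mathcal K}$ a constant $N$ serves equally well. So for odd $d\ge5$ and based isotopies, the same proof gives the value $\pm1$ on the oriented manifold $M_\beta$. Its class then generates an infinite cyclic direct summand of $H_{3d-8}(\hat{\mathcal K};\mathbb Z)$.
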